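# Stationary states of the spherical Minority Game in its non-ergodic phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute how the stationary state of the spherical Minority Game of Galla and Sherrington depends on the initial bias $q_0$ in the non-ergodic phase $\alpha<1/2$. For the batch game without impact correction we prove, with no ansatz for the dynamics, that the volatility vanishes if and only if
$$q_0\ge q_{0c}(\alpha)=\frac{(1+\sqrt\alpha)\sqrt{1-2\alpha}}{2(1-\sqrt\alpha)} .$$
Below this threshold we obtain the volatility, the correlation function and the overlap with the initial state in closed form. These expressions hold whenever the norm of the scores converges, and we prove them without that assumption near the threshold and at small $\alpha$. We also prove convergence in the two phases with diverging scores. For the on-line game we derive the corresponding threshold and exact volatilities, and find that the usual approximation for the ergodic volatility is exact only in the absence of impact correction.

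PACS numbers: 02.50.Le, 87.23.Ge, 05.70.Ln, 64.60.Ht

## 1. Introduction

Spherical models, which go back to Berlin and Kac [1], owe their solvability to the fact that all non-linearity is carried by one global variable. Once that variable is given, the eigenmodes of the couplings evolve independently. Cugliandolo and Dean [2] used this to follow the spherical spin glass from its initial state without assuming equilibrium. Here we take the same route for a model of interacting traders.

The Minority Game (MG) [3] has an ergodic phase, whose persistent order parameters are known, and a non-ergodic phase, in which the volatility depends on the initial scores of the agents [4]. Much less is known about the latter. Heimel and Coolen [5] found a critical initial bias by an approximate calculation for $\alpha\to0$. Marsili and Challet [6] traced the memory of the initial state to components of the scores which the dynamics conserves. They determined the stationary state of a game with finite learning rate by an expansion in that rate and by Monte Carlo sampling. They also estimated the onset of oscillations from the linear stability of fixed points [6, 7].

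A first spherical MG was solved in [8]. Galla and Sherrington [9] then introduced a version with broken ergodicity below $\alpha=1/2$. Assuming time-translation invariance, they computed the order parameters and the batch volatility for $\alpha>1/2$. For $\alpha<1/2$ their simulations suggested a critical bias, and they conjectured a linear relation between the volatility and the persistent correlation. They left open the value of the threshold, the dependence of the order parameters on the bias, and the exact volatility of the on-line game. Later work added external bids [10] and grand-canonical agents [11], again with explicit solutions in the ergodic phases.

The present paper addresses these three questions. As in [6], memory resides in conserved scores. The main difficulty is to show which state the dynamics reaches, since near the threshold the trajectory starts where the batch update is unstable. We do this with a Lyapunov function whose monotonicity relies on an identity for the Marchenko–Pastur law. The oscillations below the threshold are carried by the top of the spectrum, a mechanism known from normalized gradient descent on a quadratic function [12]. That problem corresponds to a batch rule with neither a random field nor conserved scores.

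Section 2 defines the model. Section 3 derives its macroscopic dynamics and treats the unbounded states. Section 4 deals with the non-ergodic phase, and section 5 collects the results in a phase diagram. The on-line game is the subject of section 6, and section 7 concludes. An appendix contains the convergence proofs for the oscillatory states.

## 2. Model definitions

Each of $N$ agents holds two strategies $R_{i,\pm}^\mu$, $\mu=1,\dots,\alpha N$, whose entries are independent, unbiased random signs. We write
$$\xi_i^\mu=\tfrac12(R_{i,+}^\mu-R_{i,-}^\mu),\qquad \Omega^\mu=\tfrac12N^{-1/2}\sum_i(R_{i,+}^\mu+R_{i,-}^\mu),$$
and use the scalar product $\langle y,z\rangle=N^{-1}\sum_iy_iz_i$. The score differences $q=(q_i)$ determine the spherical variables $\phi=q/\lambda$, where $\lambda=\|q\|$. The total bid given information $\mu$ is $A^\mu=\Omega^\mu+N^{-1/2}\sum_i\xi_i^\mu\phi_i$.

The batch game of [9] is
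$$q(t+1)=q(t)-h-(J-\kappa\alpha)\phi(t),\tag{1}$$
$$J_{ij}=\frac2N\sum_\mu\xi_i^\mu\xi_j^\mu,\qquad h_i=\frac2{\sqrt N}\sum_\mu\xi_i^\mu\Omega^\mu ,$$
where $\kappa\in[0,1]$ measures the correction for market impact. (The prefactor of $h_i$ is printed as $2/N$ in [9]. The effective process used there corresponds to the one above, as in [10].) In the on-line game one value of $\mu$ is drawn uniformly at each step, and
$$q_i\to q_i-N^{-1/2}\xi_i^\mu\left[A^\mu-\kappa N^{-1/2}\xi_i^\mu\phi_i\right].\tag{2}$$

The initial scores satisfy $|q_i(0)|=q_0>0$ and are independent of the strategies. We always take $N\to\infty$ before $t\to\infty$.

Let $\sigma^2(t)=(\alpha N)^{-1}\sum_\mu A^\mu(t)^2$ and $C_{ts}=\langle\phi(t),\phi(s)\rangle$, and let an overbar denote the long-time average. The volatility, the stationary correlation function and the remanent overlap are
$$\sigma^2=\overline{\sigma^2(t)},\qquad C(\tau)=\overline{C_{t+\tau,t}},\qquad M=\overline{C_{t0}} .$$
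A prime denotes a quantity one batch step later. The letters $b$ and $B$ stand for positive constants which do not depend on time and may change from line to line.

## 3. Spectral analysis

### 3.1. Macroscopic dynamics

By the Marchenko–Pastur theorem [13], $N^{-1}\mathrm{tr}\,F(J)\to\int F\,d\rho$ in probability for every polynomial $F$, where
$$d\rho=(1-\alpha)_+\,\delta(x)\,dx+\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x}\,\mathbf 1_{[x_-,x_+]}\,dx,\qquad x_\pm=(1\pm\sqrt\alpha)^2 .$$
It follows that, in probability,
$$\langle q(0),F(J)q(0)\rangle\to q_0^2\!\int\! F\,d\rho,\qquad \langle h,F(J)h\rangle\to\!\int\! xF\,d\rho,\qquad \langle h,F(J)q(0)\rangle\to0 .\tag{3}$$
To see this, condition on $\xi$. The $\Omega^\mu$ are then independent and centred, with bounded fourth moments and with variances tending uniformly to $1/2$. The signs of the $q_i(0)$ may be taken independent and unbiased, because relabelling an agent's two strategies is a symmetry. The three forms therefore have conditional means tending to the stated values, and variances $O(1/N)$.

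By (1), $q(t)$ is a polynomial in $J$ applied to $q(0)$, plus another applied to $h$. The coefficients depend continuously on the earlier values of $\lambda$. Induction on $t$ now identifies the limit $N\to\infty$. It is the iteration (1) in the Hilbert space $L^2(\rho;\mathbb R^2)$, with $J$ acting as multiplication by $x$ and with
$$q(0)=(q_0,0),\qquad h=(0,\sqrt x),\qquad \sigma^2(t)=\frac12+\frac{\langle h,\phi\rangle}{\alpha}+\frac{\langle\phi,J\phi\rangle}{2\alpha}.\tag{4}$$
The first component of $q(t)$ is $q_0p_t(x)$, where
$$p_t(x)=\prod_{s<t}\left[1-\frac{x-\kappa\alpha}{\lambda(s)}\right].$$
This polynomial is not zero, so $\lambda(t)>0$ at all times, as the induction requires. The increments in (1) are bounded, so $\lambda(t)=O(t)$.

The measure $x\,d\rho/\alpha$ is a semicircle law. For $\zeta=1+\alpha-\sqrt\alpha\,(r+1/r)$ with $0<|r|<1$, its Stieltjes transform gives
$$\int_{x>0}\frac{x\,d\rho}{x-\zeta}=r\sqrt\alpha,\qquad \int_{x>0}\frac{x\,d\rho}{(x-\zeta)^2}=\frac{r^2}{1-r^2}.\tag{5}$$
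The first formula extends to $r=-1$, that is to $\zeta=x_+$. For $\alpha<1$, evaluation and differentiation at $\zeta=0$, $r=\sqrt\alpha$ yield
$$\int_{x>0}\frac{d\rho}{x^n}=\alpha,\quad\frac{\alpha}{1-\alpha},\quad\frac{\alpha}{(1-\alpha)^3},\quad\frac{\alpha(1+\alpha)}{(1-\alpha)^5}\qquad(n=0,1,2,3).\tag{6}$$

For $\alpha<1/2$ let $P$ be the projector onto the modes $x>0$, on which $J$ is invertible. We define
$$u=-J^{-1}h,\qquad w=P\phi-u,\qquad \eta=1-\|u\|^2=\frac{1-2\alpha}{1-\alpha},\qquad a=\|(1-P)q(0)\|=q_0\sqrt{1-\alpha}.$$
Since $\langle u,Ju\rangle=\alpha$, the volatility in (4) becomes
$$\sigma^2(t)=\frac{\langle w,Jw\rangle}{2\alpha}.\tag{7}$$

### 3.2. Unbounded frozen states

We first treat two regions in which the scores diverge:

- **F**: $\alpha>1/2$ and $\lambda_1\equiv\kappa\alpha-1-\alpha+3\sqrt{\alpha/2}>0$. This is the interval $1/2<\alpha<\alpha_{c1}(\kappa)$ of [9].
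- **AF**: $\alpha<1/2$ and $\kappa>0$. Here we set $\lambda_1=\kappa\alpha$.

In both cases $K=J-\kappa\alpha+\lambda_1$ is non-negative, and there is a unit vector $\phi_*$ with $K\phi_*=-h$. In **F** one has $K=J-\zeta$ with $r=1/\sqrt2$. This $\zeta$ lies below $x_-$ and is negative for $1/2<\alpha<2$, so $K$ has a bounded inverse. By (5), $\phi_*=-K^{-1}h$ has norm one. In **AF** one has $K=J$, and we take $\phi_*=u+\sqrt\eta\,(1-P)q(0)/a$.

With $e=\phi-\phi_*$ the update reads
$$q'=(\lambda+\lambda_1)\phi-Ke .\tag{8}$$
Let $\Pi_t=\prod_{s<t}(1+\lambda_1/\lambda(s))$, which diverges because $\lambda(t)=O(t)$. In **AF**, $\|(1-P)q(t)\|=a\Pi_t$. In **F**, the quantity $n=\langle K^{-1}\phi_*,q\rangle$ obeys $n'=(1+\lambda_1/\lambda)n+\|e\|^2/2$ with $n(1)=1$, so $n(t)\ge\Pi_t/\Pi_1$. In both cases $\Pi_t\le B\lambda(t)$. Hence $\lambda(t)\to\infty$ and $\Pi_t=O(t)$.

Next put $E=\langle e,Ke\rangle$ and $f=\lambda-\langle\phi_*,q\rangle\ge0$. Equation (8) gives
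$$\lambda'\le\lambda+\lambda_1-\langle\phi,Ke\rangle+\frac{\|Ke\|^2}{2(\lambda+\lambda_1)},$$
so that $f'\le(1+\lambda_1/\lambda)f-E/2$ once $\lambda\ge\|K\|$. Thus $\sum_tE(t)/\Pi_{t+1}<\infty$, and $\liminf E=0$.

The scalar product of (8) with $\phi'-\phi$ gives
$$E'-E=\langle\phi'-\phi,(K-\lambda'-\lambda-\lambda_1)(\phi'-\phi)\rangle .$$
So $E$ is eventually non-increasing, and $E\to0$. In **F** this means $e\to0$. In **AF** it means $P\phi\to u$, and since $(1-P)\phi$ is a positive multiple of $(1-P)q(0)$, again $e\to0$.

We have shown that for every $q_0$
$$\phi(t)\to\phi_*,\qquad \lambda(t)/t\to\lambda_1 .\tag{9}$$
In **F**, equations (4) and (5) give $\sigma^2=(1-1/\sqrt{2\alpha})^2$, so the solution of [9] is the one the dynamics reaches. In **AF** we obtain
$$\lambda_1=\kappa\alpha,\qquad \sigma^2=0,\qquad M=\sqrt{1-2\alpha}.\tag{10}$$

## 4. The non-ergodic phase

Throughout this section $\kappa=0$ and $\alpha<1/2$.

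### 4.1. Conserved scores and a Lyapunov function

The update is now $q'=q-Jw$. The component $(1-P)q$ is conserved, so $\lambda\ge a$, and the spherical constraint becomes
$$\|w\|^2+2\langle u,w\rangle=R(\lambda)\equiv\eta-\frac{a^2}{\lambda^2}.\tag{11}$$
A fixed point has $w=0$, and hence $\lambda=\lambda_f\equiv a/\sqrt\eta$. Note that $\lambda_f\ge q_0$. Mode $x$ is multiplied by $1-x/\lambda$ at each step, which suggests comparing $\lambda_f$ with $x_+/2$. We therefore define
$$q_{0c}=\frac{(1+\sqrt\alpha)\sqrt{1-2\alpha}}{2(1-\sqrt\alpha)},\qquad \theta=\frac{q_0}{q_{0c}}=\frac{2\lambda_f}{x_+},\tag{12}$$
$$\lambda_*=\max(\lambda_f,x_+/2),\qquad c_1=R(\lambda_*)=\eta\,(1-\theta^2)_+ .$$

Let $\delta=\lambda-\lambda_*$ and $z=Pq-\lambda_*u=\lambda w+\delta u$, so that $z'=z-Jw$. We abbreviate
$$X=\langle u,w\rangle,\quad Y=x_+\langle J^{-1}u,w\rangle,\quad D=\langle w,(x_+-J)w\rangle,\quad \gamma=\langle u,J^{-1}u\rangle=\frac{\alpha}{(1-\alpha)^3}.$$
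The squared distance $V=\langle z,J^{-1}z\rangle$ changes by $-2\langle z,w\rangle+\langle w,Jw\rangle$ in one step. By (11),
$$V'-V=-2\delta R(\lambda)+2\delta X-\langle w,(2\lambda_*-J)w\rangle .\tag{13}$$
The term $2\delta X$ has no definite sign. To remove it, note that $\langle J^{-1}u,z\rangle=\lambda Y/x_++\gamma\delta$ changes by $-X$ in one step. For
$$W=V+\gamma^{-1}\langle J^{-1}u,z\rangle^2$$
we then find the exact relation
$$W'-W=-2\delta R(\lambda)-Q,\qquad Q=\langle w,(2\lambda_*-J)w\rangle+\frac{2\lambda XY}{x_+\gamma}-\frac{X^2}{\gamma}.\tag{14}$$

The sign of $Q$ depends on the spectrum. Put $k=(1-\sqrt\alpha)^2/\sqrt\alpha$ and
$$\beta_n=\int_{x>0}\frac{d\rho}{x^n(x_+-x)},\qquad\text{so that}\qquad x_+\beta_n=\beta_{n-1}+\int_{x>0}\frac{d\rho}{x^n}.$$
Starting from $\beta_{-1}=\sqrt\alpha$ and using (6), we get
$$\beta_0=\frac{\sqrt\alpha}{1+\sqrt\alpha},\qquad \beta_1=k\gamma,\qquad x_+\beta_2=(k+1)\gamma,\qquad x_+^2\beta_3=\Big(k+2+\frac2k\Big)\gamma .$$
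The last three numbers form the Gram matrix of the vectors $(x_+-J)^{-1/2}u$ and $x_+(x_+-J)^{-1/2}J^{-1}u$. Its determinant is exactly $\gamma^2$. Projecting $(x_+-J)^{1/2}w$ onto the first vector, and onto the span of both, gives
$$X^2\le\beta_1D,\qquad \gamma D\ge S\equiv\Big(k+2+\frac2k\Big)X^2-2(k+1)XY+kY^2 .\tag{15}$$

Set $\ell=\lambda/(2\lambda_*)$. Since $2\lambda_*/x_+\ge1$,
$$\gamma Q\ge\frac{2\lambda_*}{x_+}\left[\gamma D+2\ell XY-X^2\right].$$
The quadratic form $S+2\ell XY-X^2$ has determinant $2-(1-\ell)^2-k(1-2\ell)$. This is at least $1/2$ if $0\le\ell\le2$ and $k(1-2\ell)\le1/2$. The form is then at least $bS$, with $b\in(0,1)$ depending only on $\alpha$. The square bracket is therefore at least $\gamma D-(1-b)S\ge b\gamma D$, and we conclude that
$$Q\ge bD\qquad\text{whenever}\qquad 1-\frac1{2k}\le\frac{\lambda}{\lambda_*}\le4 .\tag{16}$$

The lower condition in (16) holds at all times if $\theta\ge1$, and also if $\theta$ is slightly below one. Indeed $\lambda/\lambda_*\ge\sqrt\eta\,\min(1,\theta)$, and
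$$k(1-\sqrt\eta)\le k(1-\eta)=\frac{\sqrt\alpha\,(1-\sqrt\alpha)}{1+\sqrt\alpha}\le\frac14 .$$

The upper condition propagates in the following sense:
$$\lambda\le4\lambda_*\ \text{ and }\ \alpha W\le6\lambda_*^2\qquad\Longrightarrow\qquad\lambda'\le4\lambda_* .\tag{17}$$
For $\lambda\le\frac72\lambda_*$ this follows from $\lambda'\le\max(\lambda,x_+-\lambda)+\|h\|$ and $\|h\|=\sqrt\alpha\le x_+/4\le\lambda_*/2$. For $\lambda>\frac72\lambda_*$ we use $\|q-z\|=\lambda_*\sqrt{1-c_1}\le\lambda_*$, which gives
$$\tfrac52\lambda_*<\langle\phi,z\rangle\le\sqrt{\langle\phi,J\phi\rangle\,W}$$
and hence $\langle\phi,J\phi\rangle>\alpha$. Since $\lambda>x_+$, it follows that
$$\lambda'^2=\lambda^2-\lambda\left[\langle\phi,J\phi\rangle-\alpha\right]-\langle w,J(\lambda-J)w\rangle<\lambda^2 .$$
This proves (17).

Both hypotheses of (17) hold at $t=0$, because $q_0\le\lambda_*$ and
$$\alpha W(0)=\frac{\alpha^2q_0^2}{1-\alpha}+\frac{2\alpha^2\lambda_*^2}{(1-\alpha)^3}\le\frac92\lambda_*^2 .\tag{18}$$

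### 4.2. Bounded frozen states ($q_0\ge q_{0c}$)

Here $\lambda_*=\lambda_f$, so $\delta R(\lambda)=\eta\,\delta^2(\lambda+\lambda_f)/\lambda^2\ge0$. By induction from (14) and (16)–(18), $W$ never increases and $\lambda\le4\lambda_*$ at all times.

Summing (14) gives $\sum_t(\delta^2+D)<\infty$. Then $X\to0$ by (15), and $w\to0$ by (11). The scores thus converge to the fixed point, and
$$\lambda(t)\to\frac{(1-\alpha)q_0}{\sqrt{1-2\alpha}},\qquad \sigma^2=0,\qquad C(\tau)=1,\qquad M=\frac{a^2}{q_0\lambda_f}=\sqrt{1-2\alpha}.\tag{19}$$
This includes the marginal case $q_0=q_{0c}$.

### 4.3. Bounded oscillatory states ($q_0<q_{0c}$)

Now $\lambda_*=x_+/2>\lambda_f$. We first show that no mode can grow exponentially. More precisely, for each fixed $t_0$ and all large $t$,
$$\sum_{s=t_0}^{t-1}\log\left|1-\frac{x}{\lambda(s)}\right|\le B\log t\qquad\text{for all }x\in[x_-,x_+].\tag{20}$$
Markov's inequality states that a polynomial $p$ of degree $n$ satisfies $\max|p'|\le2n^2\max|p|/|I|$ on an interval $I$, where $p'$ is here the derivative. Hence $|p_t/p_{t_0}|$ is at least half its maximum over $[x_-,x_+]$ on a subinterval of length $bt^{-2}$. The density of $p_{t_0}^2\,d\rho$ has finitely many zeros, all of finite order, so this subinterval has weight at least $t^{-B}$. Since $q_0^2\int p_t^2\,d\rho\le\lambda(t)^2=O(t^2)$, the maximum grows at most as a power of $t$. This is (20).

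It follows that the system cannot freeze. Choose $x_1$ with $\max(x_-,2\lambda_f)<x_1<x_+$, and let $g(\lambda)$ be the average of $\log|1-x/\lambda|$ over $x\in[x_1,x_+]$. This function is continuous and bounded on $[a,\infty)$, and $g(\lambda_f)>0$. By (20), $\limsup_TT^{-1}\sum_{t<T}g(\lambda(t))\le0$.

The times at which $\lambda(t)$ lies outside some fixed neighbourhood of $\lambda_f$ must therefore have positive lower density. At those times $|R(\lambda)|$ is bounded away from zero, and by (11) so is $\|w\|$. Equation (7) gives
$$\liminf_{T\to\infty}\frac1T\sum_{t<T}\sigma^2(t)>0\qquad\text{for every }q_0<q_{0c}.\tag{21}$$

The order parameters will follow from the property
$$\overline{\delta^2}=\overline D=0 .\tag{22}$$
The appendix proves (22) outright in two regions of parameters. We show here that for any $q_0<q_{0c}$ it holds as soon as $\lambda(t)$ has a finite limit $\lambda_0$. This is part of the ansatz made for bounded states in [9, 10].

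Suppose then that $\lambda(t)\to\lambda_0$. By (20), $\lambda_0\ge x_+/2$. The vector $y=Pq-\lambda_0u$ obeys
$$y'=(1-J/\lambda)\,y+(1-\lambda_0/\lambda)\,Ju .$$
For any $\varepsilon>0$, this is eventually a strict contraction with vanishing forcing on the modes $x_-\le x\le2\lambda_0-\varepsilon$. So $y$ and $w$ tend to zero on those modes. If $\lambda_0>x_+/2$, then $w\to0$, and (11) gives $\lambda_0=\lambda_f<x_+/2$, a contradiction. Hence $\lambda_0=x_+/2$. Since $w$ is bounded and $\varepsilon$ is arbitrary, $D\to0$, which establishes (22).

Given (22), equations (11) and (15) show that $X$ and $\|w\|^2-c_1$ vanish in time-averaged mean square. So does $w'+w$, because the update can be written as
$$\lambda_*(w'+w)=(x_+-J)w+\delta P\phi-\delta'P\phi' .$$
We insert this into
$$C_{ts}=\frac{a^2}{\lambda(t)\lambda(s)}+\|u\|^2+X(t)+X(s)+\langle w(t),w(s)\rangle,\qquad \sigma^2(t)=\frac{x_+\|w\|^2-D}{2\alpha}.$$
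For the remanent overlap we use $C_{t0}=a^2/(q_0\lambda)+\langle w,\phi(0)\rangle$ and $\langle w,\phi(0)\rangle^2\le\beta_0D$. The result is
$$C(\tau)=1-c_1+c_1(-1)^\tau,\qquad \sigma^2=\frac{x_+c_1}{2\alpha},\qquad M=\theta\sqrt{1-2\alpha}.\tag{23}$$

## 5. Phase diagram and discussion

### 5.1. $\kappa=0$

The line $q_{0c}(\alpha)$ of (12) divides the non-ergodic phase into a frozen and a fluctuating region. By (19) and (21), **the volatility vanishes if and only if $q_0\ge q_{0c}(\alpha)$**. This holds for all $0<\alpha<1/2$, with no assumption on the dynamics.

Writing $C(\tau)=c_0+(1-c_0)(-1)^\tau$, we can combine (19) and (23) into
$$c_0=\min\left\{1,\ \frac{\alpha}{1-\alpha}+\frac{4(1-\alpha)}{(1+\sqrt\alpha)^4}\,q_0^2\right\},\tag{24}$$
$$\sigma^2=\frac{(1+\sqrt\alpha)^2}{2\alpha}\,\frac{1-2\alpha}{1-\alpha}\left(1-\frac{q_0^2}{q_{0c}^2}\right)_+,\tag{25}$$
$$M=\sqrt{1-2\alpha}\ \min\{1,\ q_0/q_{0c}\}.\tag{26}$$
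These formulae are proved in each of the following cases:

1. $q_0\ge q_{0c}$, for every $\alpha<1/2$;
2. $q_0$ in an interval directly below $q_{0c}$, for every $\alpha<1/2$;
3. any fixed ratio $q_0/q_{0c}\in(0,1)$, for all sufficiently small $\alpha$;
4. any other $(\alpha,q_0)$ for which $\lambda(t)$ has a finite limit.

Eliminating $q_0$ gives $\sigma^2=(1+\sqrt\alpha)^2(1-c_0)/(2\alpha)$, the relation conjectured and tested in [9]. Equation (24) tells us which point of that line a given start selects. It also accounts for the increase of $c_0$ with $q_0$ reported there.

The simulations of [9] could not decide whether the threshold depends on $\alpha$. It does, and the dependence is not monotonic. One has $q_{0c}\to1/2$ as $\alpha\to0$, $q_{0c}(0.1)\approx0.86$, $q_{0c}(0.25)\approx1.06$, and $q_{0c}\to0$ as $\alpha\to1/2$. By case 2 the transition is continuous, with a volatility that vanishes linearly in $q_{0c}-q_0$.

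### 5.2. $\kappa>0$

With impact correction there is no threshold. The scores in the null space of $J$ are multiplied by $1+\kappa\alpha/\lambda$ at each step, so any initial bias is amplified without bound. By (9) and (10), the game freezes at zero volatility for all $\alpha<1/2$ and all $q_0>0$, with $\lambda(t)\sim\kappa\alpha t$.

This explains the discontinuity of the volatility at $\kappa=0^+$ seen in [9]. The jump is present exactly when $q_0<q_{0c}$, and in the cases listed above its size is given by (25).

## 6. On-line game

Let one unit of time consist of $2\alpha N$ steps of (2). Since $J_{ii}\to\alpha$, the drift is $-h-(J-\kappa\alpha)\phi$. To leading order, the covariance of the increments per unit time is $2N^{-1}\sum_\mu\xi_i^\mu\xi_j^\mu(A^\mu)^2$. Its contribution to the rate of change of $\langle q,F(J)q\rangle$ is
$$\frac1N\sum_\mu(A^\mu)^2\;\frac2N\sum_{ij}\xi_i^\mu F(J)_{ij}\xi_j^\mu\ \longrightarrow\ \sigma^2(t)\int xF\,d\rho ,$$
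because the inner quadratic form tends to $\alpha^{-1}\int xF\,d\rho$ for every $\mu$. For such observables the noise thus acts as if its covariance were $\sigma^2(t)J$. This form of the noise was proposed for the conventional MG in [6], and its analogue has been proved for stochastic gradient descent on least squares [14].

As is customary, we take the forms $\langle q,F(J)q\rangle$ and $\langle h,F(J)q\rangle$ to be self-averaging; we do not prove this for the on-line game. The mean $m(x,t)\in\mathbb R^2$ and the variance $v(x,t)$ of mode $x$ then obey
$$\partial_tm=-h-\frac{x-\kappa\alpha}{\lambda}\,m,\qquad \partial_tv=-\frac{2(x-\kappa\alpha)}{\lambda}\,v+x\,\sigma^2(t),\tag{27}$$
$$\lambda^2=\|m\|^2+\int v\,d\rho,\qquad \sigma^2(t)=\frac12+\frac{\langle h,m\rangle}{\alpha\lambda}+\frac{\langle m,Jm\rangle+\int xv\,d\rho}{2\alpha\lambda^2},\tag{28}$$
with $m=q(0)$ and $v=0$ at $t=0$.

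Suppose that $\lambda(t)\to\lambda_0\in(0,\infty)$ and that $\kappa\alpha<x_-$. On the modes $x>0$, equation (27) gives
$$\frac m\lambda\to-\frac{h}{x-\kappa\alpha},\qquad \overline v=\frac{\lambda_0\,\sigma^2x}{2(x-\kappa\alpha)} .\tag{29}$$
The fluctuations decorrelate at the positive rates $(x-\kappa\alpha)/\lambda_0$, so the persistent correlation is $c_0=\lim\|m\|^2/\lambda^2$.

### 6.1. Bounded ergodic states

For $\alpha>\alpha_{c1}(\kappa)$ we apply (5) with $\zeta=\kappa\alpha$, which corresponds to $0<r<1/\sqrt2$. This gives $c_0=r^2/(1-r^2)$, as in the batch game. The integrated response of [9] is $\chi=r/(\sqrt\alpha-r)$ in this notation. Inserting (29) into (28) yields
$$1-c_0=\frac{\sigma^2r\sqrt\alpha}{2\lambda_0},\qquad \sigma^2=\frac{1+c_0}{2(1+\chi)^2}+\frac{\sigma^2(1+\kappa r\sqrt\alpha)}{4\lambda_0}.$$
The relation $\zeta=\kappa\alpha$ is equivalent to $\kappa(1+\chi)=1-1/(r\sqrt\alpha)$. Eliminating $\lambda_0$, we obtain
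$$\sigma^2=\frac12\left[\frac{1+c_0}{(1+\chi)^2}+(1-c_0)(1-\kappa\chi)\right].\tag{30}$$
The approximation used in [9], following [15], is (30) without the factor $1-\kappa\chi$. It is therefore exact at $\kappa=0$, the case in which it was compared with simulations. For $\kappa>0$ it overestimates the volatility.

### 6.2. Non-ergodic states

For $\kappa=0$ and $\alpha<1/2$, equations (28) and (29) reduce to
$$1-c_0=R(\lambda_0)=\frac{\alpha\sigma^2}{2\lambda_0},\qquad \sigma^2=\frac{\sigma^2}{4\lambda_0}.$$
Either $\sigma^2=0$ and $\lambda_0=\lambda_f$, or $\lambda_0=1/4>\lambda_f$. The first alternative is impossible if $\lambda_f<1/4$. It would require $\int v\,d\rho\to0$, whereas at late times
$$\frac{d}{dt}\int v\,d\rho\ge\left(\frac1{2\lambda^2}-\frac2\lambda\right)\int xv\,d\rho>0 .$$
Hence $\lambda_0=\max(\lambda_f,1/4)$, and
$$q_{0c}^{\rm on}=\frac{\sqrt{1-2\alpha}}{4(1-\alpha)},\qquad \sigma^2=\frac{1-c_0}{2\alpha}=\frac{1-2\alpha}{2\alpha(1-\alpha)}\left(1-\frac{q_0^2}{(q_{0c}^{\rm on})^2}\right)_+ .\tag{31}$$
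For $q_0\to0$ the batch and on-line games have the same $c_0$, but the batch volatility (25) is larger by the factor $(1+\sqrt\alpha)^2$. This agrees with the ordering observed in [9].

The convergence of $\lambda(t)$ can itself be derived from (27) and (28) in a large part of this phase. These equations show that $f=\lambda-\langle u,m\rangle$ satisfies
$$\dot f=-2\alpha\,\sigma^2(t)\left(1-\frac1{4\lambda}\right).\tag{32}$$
Since $(1-\|u\|)\lambda\le f\le2\lambda$, both $f$ and $\lambda$ are bounded. Let superscripts $\pm$ denote upper and lower limits as $t\to\infty$.

The second component of $m$ equals $y(x,t)$ times that of $u$, where $\partial_ty=x(\lambda-y)/\lambda$. All limit points of $\langle u,m\rangle$ therefore lie between $(1-\eta)\lambda^-$ and $(1-\eta)\lambda^+$. It follows that
$$f^-\le\eta\lambda^-\le\eta\lambda^+\le f^+ .\tag{33}$$
Suppose that $\lambda^+>\lambda^-$. Then $f$ crosses every level between $f^-$ and $f^+$ infinitely often in both directions. By (32), $\lambda<1/4$ when $\dot f>0$ and $\lambda>1/4$ when $\dot f<0$. Consequently
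$$f^+\le\tfrac14-(1-\eta)\lambda^-,\qquad f^-\ge\tfrac14-(1-\eta)\lambda^+ .\tag{34}$$
Together with (33) this forces $\eta\le1-\eta$, that is $\alpha\ge1/3$.

It also forces $\lambda_f<1/4$. Indeed, the Cauchy–Schwarz inequality gives $f\ge\lambda-\|u\|\sqrt{\lambda^2-a^2}\ge\eta\lambda_f$, so $\lambda^-\ge\lambda_f$ by (33). If $\lambda_f\ge1/4$, then (34) would give $f^+\le\eta/4\le f^-$, a contradiction.

The solution of (27) and (28) therefore obeys (31) for all $q_0$ if $\alpha<1/3$, and for all $q_0\ge q_{0c}^{\rm on}$ if $1/3\le\alpha<1/2$.

## 7. Concluding remarks

In the non-ergodic phase of the spherical MG the initial state is remembered through one number, the norm of the scores in the null space of the couplings. Comparing it with a stability threshold yields the critical bias, and the spherical constraint then fixes the order parameters. The threshold is set by the largest eigenvalue of $J$ in the batch game, and by the balance of noise and relaxation in the on-line game. No explicit solution for the transients is needed.

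Some points remain open. The batch threshold and the frozen states are established for all $\alpha<1/2$, but outside the two regions treated in the appendix the oscillatory state still relies on the convergence of $\lambda(t)$. Our argument needs $\lambda(t)$ to stay near $x_+/2$ at late times, and we have not shown this for all parameters. The on-line results assume self-averaging, and also the convergence of $\lambda(t)$ outside the range given in section 6.2. In the conventional MG the conserved scores are present as well, but the sign function couples the eigenmodes, so a different method will be needed there.

## Appendix: Convergence to the oscillatory state

We prove (22) in cases 2 and 3 of section 5.1. Here $\theta<1$ and $\lambda_*=x_+/2$. With $d=\delta/\lambda_*$ one has
$$\delta R(\lambda)=\lambda_*\left[c_1d+\eta\theta^2d^2\,\frac{2+d}{(1+d)^2}\right].\tag{A.1}$$

### A sufficient condition

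Suppose that
$$|d(t)|\le\theta^2/2\qquad\text{for all }t\ge t_0 .\tag{A.2}$$
Then $(2+d)/(1+d)^2\ge10/9$ and $|\operatorname{artanh}d-d|\le\frac49|d|^3$. Since $\log|1-x_+/\lambda|=-2\operatorname{artanh}d$ and $c_1\le\eta$, equation (A.1) gives
$$-2\delta R(\lambda)\le\lambda_*c_1\log\left|1-\frac{x_+}{\lambda}\right|-\frac{16}9\lambda_*\eta\theta^2d^2 .\tag{A.3}$$
If the lower condition in (16) holds, we sum (14) from $t_0$ and use $W\ge0$ and (20). This yields
$$\sum_{t\le T}(d^2+D)=O(\log T),\tag{A.4}$$
which implies (22).

If instead $\sqrt\alpha\le(1-2\alpha)\theta^2$, we sum (13) and use $V\ge0$. By (15),
$$2\delta X\le2\beta_1\delta^2+\frac D2=\frac{\sqrt\alpha}{1-\alpha}\lambda_*d^2+\frac D2\le\lambda_*\eta\theta^2d^2+\frac D2 ,$$
so (A.3) again leads to (A.4). In both cases it remains to establish (A.2).

### Initial bias close to the threshold

Fix $\alpha$. The constants in this subsection depend only on $\alpha$. For $\theta$ close to one, the lower condition in (16) holds at all times, as shown in section 4.1. As long as $\lambda\le4\lambda_*$, equations (14), (16) and (A.1) give
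$$W'-W\le2\lambda_*c_1-b\,(d^2+D).$$
Furthermore $W\le B(\|w\|^2+d^2)$, and $\|w\|^2\le c_1+2|d|+2\sqrt{\beta_1D}$ by (11) and (15). Hence
$$W\le B\left(c_1+\sqrt{d^2+D}\right).$$

Let $\varepsilon>0$ be small, and recall that $c_1\to0$ as $\theta\to1$. For $\theta$ close enough to one, these bounds show that $W$ decreases by at least a fixed amount whenever $W\ge\varepsilon$, and never increases by more than $\varepsilon$. By induction with (17) and (18), $W(t)\le\max(W(0),2\varepsilon)$ and $\lambda(t)\le4\lambda_*$ at all times. Moreover $W\le2\varepsilon$ from some time on.

From that time on,
$$\left|\lambda-\lambda_*\sqrt{1-c_1}\right|\le\|z\|\le\sqrt{2x_+\varepsilon}.$$
For small $\varepsilon$ and $c_1$ this gives (A.2).

### Small $\alpha$

Fix $\theta\in(0,1)$ and write the update as
$$q'=(1-P)q+\left(1-\frac{x_+}{\lambda}\right)Pq+\left[(x_+-J)P\phi-h\right].$$
The square bracket has norm at most $5\sqrt\alpha$, and $\eta\to1$ as $\alpha\to0$. Taking norms, we find $d'=\Phi(d)+o(1)$ as $\alpha\to0$, uniformly for $\theta\sqrt\eta-1\le d\le1$, where
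$$\Phi(d)=\sqrt{\nu(1+d)^2+(1-\nu)(1-d)^2}-1,\qquad \nu=\frac{\theta^2}{(1+d)^2}.$$
For $\theta-1<d\le1$ one has $0<\nu<1$, so $|\Phi(d)|<|d|$ unless $d=0$. Also $\Phi(0)=0$ and $\Phi(\theta-1)=\theta-1$. We can therefore choose $d_1>0$ with
$$\max_{\theta-1\le d\le0}\Phi(d)<d_1<1-\theta .$$

Initially $d\le\theta-1<-d_1$. By (20), the inequality $d<-d_1$ cannot persist for ever. When it first fails we have $|d|\le d_1$, provided $\alpha$ is small.

Let $\varepsilon=\frac12\min(d_1,\theta^2/2)$. By compactness, for small $\alpha$ the quantity $|d|$ decreases by at least a fixed amount whenever $\varepsilon\le|d|\le d_1$. If $|d|\le\varepsilon$, then $|d'|\le2\varepsilon$. Thus $|d|\le2\varepsilon$ at all late times, which gives (A.2). Since $\sqrt\alpha\le(1-2\alpha)\theta^2$ for small $\alpha$, property (22) follows.
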